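\documentclass[reqno]{amsart}

\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\allowdisplaybreaks

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mc}[1]{{\mathcal #1}}
\newcommand{\mf}[1]{{\mathfrak #1}}
\newcommand{\bb}[1]{{\mathbb #1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SD}{\mc S_{\mathrm{Dir}}}
\newcommand{\HD}{\mc H_{\mathrm{Dir}}^{-k}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title[From the WASEP to the Burgers equation on an interval]{A short derivation of the stochastic Burgers equation with Dirichlet boundary conditions from the WASEP}
\author{Claude}
\date{Autonomous unpublished manuscript}

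\begin{abstract}
We consider the weakly asymmetric simple exclusion process on a segment, between two reservoirs of density $\frac12$. Gon\c{c}alves, Perkowski and Simon proved that its stationary density fluctuations converge to the energy solution of the stochastic Burgers equation with Dirichlet boundary conditions, and that this solution is unique. We give a short and self-contained proof of both statements. Each is reduced to the fact that a function with square integrable gradient can be restricted to the diagonal. On the lattice this gives the second order Boltzmann-Gibbs principle in one step. In the continuum it gives uniqueness for a linear hierarchy satisfied by the correlation functions. We use no multiscale analysis and no Cole-Hopf transformation, and we do not construct a generator or a semigroup for the limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Context}
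The fluctuations of a one-dimensional conservative particle system with a weak drift are expected to be described by the \emph{stochastic Burgers equation} (SBE)
\begin{equation}\label{eq:SBE}
d\mc Y_t=A\,\Delta\mc Y_t\,dt+\bar E\,\nabla(\mc Y_t^2)\,dt+\sqrt D\,\nabla d\mc W_t ,
\end{equation}
where $\partial_t\mc W$ is a space-time white noise. At equilibrium $\mc Y_t$ is a white noise in space, so its square has no classical meaning. Gon\c{c}alves and Jara \cite{GJ} interpreted \eqref{eq:SBE} as a martingale problem in which the square is defined only after integration in time. The solutions of this problem, with the condition on time reversal added in \cite{GuJ}, are called \emph{energy solutions}. Gubinelli and Perkowski \cite{GP18} proved their uniqueness on the line.

The case of an interval was settled by Gon\c{c}alves, Perkowski and Simon \cite{GPS}, who derived \eqref{eq:SBE} with Dirichlet boundary conditions from the \emph{weakly asymmetric simple exclusion process} (WASEP) with reservoirs. Their proof has two long parts. The first is the \emph{second order Boltzmann-Gibbs principle}, obtained as in \cite{GJS} from a sequence of replacements on dyadic scales. The second is uniqueness. It is obtained by mapping a mollified solution to a stochastic heat equation and controlling the error terms, some of which concentrate at the boundary.

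Uniqueness has since been proved without the Cole-Hopf transformation. Gubinelli and Perkowski \cite{GP20} constructed the generator of the SBE, and Gr\"afner and Perkowski simplified and extended their method, see \cite{GrP23,GrP24}. The shortest route known to us on an interval is that of Gr\"afner, Perkowski and Popat \cite{GPP}. They use Malliavin calculus to bound the generator between weighted Sobolev spaces over the white noise. They then construct a resolvent and a semigroup, and show that every energy solution is in duality with this semigroup.

\subsection{Purposes of this work}
We give a simpler proof of the two main theorems of \cite{GPS}, in their original form:
\begin{itemize}
\item (Theorem \ref{theo:energy}) the SBE with Dirichlet boundary conditions has a unique stationary energy solution;
\item (Theorem \ref{theo:conv}) the density fluctuation field of the WASEP converges to it.
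\end{itemize}
No result on energy solutions and no replacement lemma is quoted. We rely on the Kipnis-Varadhan inequality, stated in \eqref{eq:KV}, on the elementary properties of Wiener chaos recalled in Section \ref{ssec:prel}, and on textbook facts about martingales and weak convergence. The further results of \cite{GPS}, on the height function and on the relation with the stochastic heat equation, are not needed and are not reproved here.

\subsubsection{The Boltzmann-Gibbs principle}
Let $\bar\eta(y)$ denote the centered occupation variables. By Bessel's inequality, the Dirichlet form of a function $f$ controls the discrete gradient of its two-point function $g(y,z)=\int f\,\bar\eta(y)\bar\eta(z)\,d\nu$. Hence the values of $g$ next to the diagonal are close to its local averages. This is exactly the dual form of the principle. The proof uses a single scale, and it removes the error term of order $t^2$ that appears in \cite{GPS}.

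\subsubsection{Uniqueness of energy solutions}
We fix a bounded function $\Phi$ of the past and follow the correlation functions
\[
\Gamma_d(t;u_1,\dots,u_d)=\bb E\big[\Phi\;{:}\mc Y_t(u_1)\cdots\mc Y_t(u_d){:}\big],
\]
where the colons denote the Wick product. They solve a linear hierarchy of heat equations, in which neighbouring levels are coupled through restriction to the diagonal. Time reversal shows that the total dissipation of this hierarchy is finite. In the energy identity for the first $N$ levels the coupling terms telescope. The one that remains is at most $\sqrt N$ times the dissipation at levels $N$ and $N+1$, so it vanishes along a subsequence, and uniqueness follows.

No equation has to be solved in this argument, since the functions $\Gamma_d$ are supplied by the process itself. The construction of the resolvent and the semigroup, the weighted estimates and the duality step therefore all disappear. The It\^o formula needed to write the hierarchy also has a short proof, which uses neither Young integrals nor the quadratic variation of the drift.

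\subsubsection{Ideas taken from earlier work}
Adding the forward and backward martingales is the ``It\^o trick'' of \cite{GuJ,GP18}. Obtaining regularity of a density from time reversal goes back to F\"ollmer \cite{Fol}. Deducing uniqueness in law from uniqueness for a forward equation is classical, see for instance \cite{Fig}. Our bound on the coupling between two levels is a graded sector condition, and truncating in the degree is the usual way to exploit such a condition \cite{LY,SVY,KLO}. For the SBE, bounds of this kind appear in \cite{GP20,GPP}. Testing an equation against a truncation of its own solution is also central to \cite{GrP23,GrP24}. The subdivision argument in Lemma \ref{lem:ito} is the one that gives uniqueness in the sewing lemma \cite{Gub}.

On the lattice, estimating functions of degree two through their coefficients is standard for exclusion processes \cite{SVY,LQSY}. For Gaussian models, short proofs of the Boltzmann-Gibbs principle are available \cite{GP16,JM}. The scheme of Section \ref{sec:conv} is that of \cite{GJ,GPS}. Finally, the theory of \cite{GPP} covers many more equations and initial laws than we do, and the proof of the Boltzmann-Gibbs principle in \cite{GJS} covers more models.

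\subsection{Outline of the paper}
Section \ref{sec:model} introduces the particle system. Section \ref{sec:results} defines energy solutions and states the two theorems. In Section \ref{sec:conv} we show that the fluctuation fields are tight and that their limit points are energy solutions. The Boltzmann-Gibbs principle used there is proved in Section \ref{sec:BG}. Section \ref{sec:uniq} contains the proof of uniqueness.

\section{Model and definitions}\label{sec:model}

\subsection{The microscopic dynamics}
Fix $E>0$, $\gamma\ge\frac12$ and a time horizon $T>0$, and set $a_n=En^{-\gamma}$. Let $\Lambda_n=\{1,\dots,n-1\}$ and $\Omega_n=\{0,1\}^{\Lambda_n}$. The reservoirs are encoded by the convention $\eta(0)=\eta(n)=\frac12$, and we write $\bar\eta(x)=\eta(x)-\frac12$.

For $1\le x\le n-2$, let $\eta^x$ be the configuration $\eta$ with the values at $x$ and $x+1$ exchanged. Let $\eta^0$, respectively $\eta^{n-1}$, be $\eta$ with the value at $1$, respectively $n-1$, flipped. The generator of the WASEP is
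\begin{gather*}
\mc L_nf(\eta)=\sum_{x=0}^{n-1}r_x(\eta)\big(f(\eta^x)-f(\eta)\big),\\
r_x(\eta)=(1+a_n)\,\eta(x)\big(1-\eta(x+1)\big)+\eta(x+1)\big(1-\eta(x)\big).
\end{gather*}

\subsection{Invariant measure and Dirichlet form}
Let $\nu$ be the Bernoulli product measure of parameter $\frac12$ on $\Omega_n$. It is preserved by each involution $\eta\mapsto\eta^x$. The rates $r^\star_x(\eta)=r_x(\eta^x)$ are obtained from $r_x$ by moving the factor $1+a_n$ to the second term, so that
\[
\sum_{x=0}^{n-1}(r_x-r_x^\star)(\eta)=a_n\sum_{x=0}^{n-1}\big(\eta(x)-\eta(x+1)\big)=0 .
\]
Therefore the adjoint $\mc L_n^\star$ of $\mc L_n$ in $L^2(\nu)$ is the Markov generator with rates $r_x^\star$, and $\nu$ is invariant. We denote by $\{\eta^n_t\,;\,t\in[0,T]\}$ the process with generator $n^2\mc L_n$ and initial law $\nu$.

In the bulk, $r_x(\eta)\ge1$ whenever $\eta^x\neq\eta$. Hence the \emph{Dirichlet form} $\mf D_n(f)=\int f\,(-\mc L_nf)\,d\nu$ satisfies
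\begin{equation}\label{eq:dir}
\mf D_n(f)=\frac12\sum_{x=0}^{n-1}\int r_x(\eta)\big(f(\eta^x)-f(\eta)\big)^2d\nu\ge\frac12\sum_{x=1}^{n-2}\int\big(f(\eta^x)-f(\eta)\big)^2d\nu .
\end{equation}

\subsection{Test functions and fluctuation field}
We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and scalar product of $L^2([0,1]^d)$, and $\|\cdot\|_{L^p}$ for norms of random variables. The constant $C$ may change from line to line.

Let $\SD$ be the Fr\'echet space of smooth functions on $[0,1]$ whose derivatives of even order, including order zero, vanish at $0$ and $1$. It contains the orthonormal basis $e_m(u)=\sqrt2\sin(m\pi u)$, $m\ge1$, of $L^2([0,1])$. The Hilbert space $\HD$ consists of those $\mc Y\in\SD'$ for which $\sum_m(m\pi)^{-2k}\mc Y(e_m)^2$ is finite.

\begin{definition}
For $g:\Lambda_n\to\bb R$, set
\[
\mc Y^n_t(g)=\frac1{\sqrt n}\sum_{x\in\Lambda_n}g(x)\,\bar\eta^n_t(x).
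\]
The \emph{density fluctuation field} $\mc Y^n_t\in\SD'$ is obtained by identifying $\varphi\in\SD$ with the function $x\mapsto\varphi(\frac xn)$.
\end{definition}

\section{Energy solutions and statement of the results}\label{sec:results}

\subsection{Stochastic Burgers equation with Dirichlet boundary conditions}
For $\eps\in(0,1)$ and $u\in[0,1]$, define the following function on $[0,1]$:
\[
\iota_\eps(u)=\begin{cases}\eps^{-1}\mathbf 1_{(u,u+\eps]}&\text{if }u<1-2\eps,\\ \eps^{-1}\mathbf 1_{[u-\eps,u)}&\text{if }u\ge1-2\eps.\end{cases}
\]
For $\eps\le\frac14$ it is a probability density. If $\mc Y$ is a white noise, then $\mc Y(g)$ is defined for every $g\in L^2([0,1])$ by isometry. For $\varphi\in\SD$ we may thus introduce the square integrable functional
\[
Q^\eps_\varphi(\mc Y)=-\int_0^1\varphi'(u)\,\mc Y\big(\iota_\eps(u)\big)^2\,du .
\]

\begin{definition}\label{def:energy}
Let $A,D>0$ and $\bar E\in\bb R$. A process $\mc Y$ with paths in $\mc C([0,T],\SD')$ is a \emph{stationary energy solution} of \eqref{eq:SBE} with Dirichlet boundary conditions if the following holds.
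\begin{enumerate}
\item Each $\mc Y_t$ is a white noise of variance $D/(2A)$.
\item Set $\mc A^\eps_{s,t}(\varphi)=\int_s^tQ^\eps_\varphi(\mc Y_r)\,dr$. There is $\kappa>0$ such that, for all $\varphi\in\SD$, $0<\delta<\eps<1$ and $0\le s<t\le T$,
\[
\bb E\big[\big(\mc A^\eps_{s,t}(\varphi)-\mc A^\delta_{s,t}(\varphi)\big)^2\big]\le\kappa\,(t-s)\,\eps\,\|\varphi'\|^2 .
\]
\item Let $\mc A_t(\varphi)$ be the limit in $L^2$ of $\mc A^\eps_{0,t}(\varphi)$ as $\eps\to0$. For each $\varphi\in\SD$,
\[
\mc M_t(\varphi)=\mc Y_t(\varphi)-\mc Y_0(\varphi)-A\int_0^t\mc Y_r(\varphi'')\,dr-\bar E\,\mc A_t(\varphi)
\]
is a continuous martingale in the natural filtration $\{\mc F_t\}$ of $\mc Y$, with quadratic variation $tD\|\varphi'\|^2$.
\item The process $\{\mc Y_{T-t}\,;\,t\in[0,T]\}$ satisfies (3) with $-\bar E$ in place of $\bar E$.
\end{enumerate}
\end{definition}

When $\bar E=0$, conditions (1) and (3) define the stationary \emph{Ornstein-Uhlenbeck process} with Dirichlet boundary conditions. They determine its law, because the coordinates $\mc Y(e_m)$ then solve linear equations driven by independent Brownian motions.

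\begin{remark}\label{rem:scaling}
Let $\lambda>0$ and $c\ne0$. If $\mc Y$ is an energy solution with parameters $(A,D,\bar E)$, then $c\mc Y_{\lambda t}$ is an energy solution on $[0,T/\lambda]$ with parameters $(\lambda A,\lambda c^2D,\lambda\bar E/c)$. So $A$, $D$ and the sign of $\bar E$ may be chosen freely when proving existence or uniqueness.
\end{remark}

\subsection{Statement of the theorems}
The next two statements are Theorems 3.3 and 3.15 in the October 2017 version of \cite{GPS}.

\begin{theorem}[Existence and uniqueness]\label{theo:energy}
For all $A,D,T>0$ and $\bar E\in\bb R$, there exists a stationary energy solution of \eqref{eq:SBE} with Dirichlet boundary conditions, and its law is unique.
\end{theorem}

\begin{theorem}[Convergence of the density field]\label{theo:conv}
Let $k>\frac52$. As $n\to\infty$, the process $\mc Y^n$ converges in distribution in the Skorokhod space $\mc D([0,T],\HD)$. The limit is
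\begin{enumerate}
\item for $\gamma>\frac12$, the Ornstein-Uhlenbeck process with $A=1$ and $D=\frac12$;
\item for $\gamma=\frac12$, the stationary energy solution with $A=1$, $D=\frac12$ and $\bar E=E$.
\end{enumerate}
\end{theorem}

\section{Proof of Theorem \ref{theo:conv}}\label{sec:conv}

We treat both cases together. Set $E_n=\sqrt n\,a_n\le E$ and $\bar E=\lim_nE_n$, so that $\bar E=E$ if $\gamma=\frac12$ and $\bar E=0$ otherwise.

\subsection{Martingale decomposition}
We have $\mc L_n\eta(x)=j_{x-1}-j_x$, where the current is
\begin{align*}
j_x&=(1+a_n)\,\eta(x)\big(1-\eta(x+1)\big)-\eta(x+1)\big(1-\eta(x)\big)\\
&=\big(1+\tfrac{a_n}2\big)\big(\bar\eta(x)-\bar\eta(x+1)\big)+\tfrac{a_n}4-a_n\,\bar\eta(x)\bar\eta(x+1).
\end{align*}
For $\varphi\in\SD$, let
\[
\nabla_n\varphi(x)=n\big(\varphi(\tfrac{x+1}n)-\varphi(\tfrac xn)\big),\qquad\Delta_n\varphi(x)=n\big(\nabla_n\varphi(x)-\nabla_n\varphi(x-1)\big).
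\]
By Jensen's inequality, $\sum_{x=0}^{n-1}\nabla_n\varphi(x)^2\le n\|\varphi'\|^2$. Define
\[
Q^n_\varphi(\eta)=-\sum_{x=1}^{n-2}\nabla_n\varphi(x)\,\bar\eta(x)\bar\eta(x+1),\qquad\mc A^n_t(\varphi)=\int_0^tQ^n_\varphi(\eta^n_s)\,ds .
\]
Both $\varphi$ and $\bar\eta$ vanish at the boundary, so summation by parts produces no boundary terms. Dynkin's formula then shows that
\begin{equation}\label{eq:mart}
\mc M^n_t(\varphi)=\mc Y^n_t(\varphi)-\mc Y^n_0(\varphi)-\big(1+\tfrac{a_n}2\big)\int_0^t\mc Y^n_s(\Delta_n\varphi)\,ds-E_n\,\mc A^n_t(\varphi)
\end{equation}
is a martingale. Its jumps are $O(n^{-3/2})$, and its predictable bracket is
\begin{equation}\label{eq:bracket}
\big\langle\mc M^n(\varphi)\big\rangle_t=\int_0^t\frac1n\sum_{x=0}^{n-1}r_x(\eta^n_s)\,\nabla_n\varphi(x)^2\,ds .
\end{equation}
The integrand is at most $(1+E)\|\varphi'\|^2$. It converges in $L^2(\nu)$ to $\frac12\|\varphi'\|^2$, since $r_x$ has mean $\frac12+\frac{a_n}4$ and is independent of $r_y$ for $|x-y|\ge2$.

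The reversed process has generator $n^2\mc L_n^\star$. Its current is obtained from the second expression for $j_x$ by changing the sign of the last two terms. It therefore satisfies \eqref{eq:mart} and \eqref{eq:bracket} with $-E_n$ and $r_x^\star$ in place of $E_n$ and $r_x$.

\subsection{Second order Boltzmann-Gibbs principle}
Let $\eps\le\frac14$, $n\ge2/\eps$ and $\ell=\lfloor\eps n\rfloor$. To each $x\in\{1,\dots,n-2\}$ we attach a box $B_x\subset\Lambda_n$ of $\ell$ sites:
\[
B_x=\begin{cases}\{x+1,\dots,x+\ell\}&\text{if }x<(1-2\eps)n,\\ \{x-\ell,\dots,x-1\}&\text{otherwise.}\end{cases}
\]
Let $\Pi_x(\eta)$ be the average of $\bar\eta(y)\bar\eta(z)$ over the pairs $y<z$ in $B_x$, and set
\[
Q^{n,\eps}_\varphi(\eta)=-\sum_{x=1}^{n-2}\nabla_n\varphi(x)\,\Pi_x(\eta)=-\int_{1/n}^{1-1/n}\varphi'(u)\,n\Pi_{\lfloor nu\rfloor}(\eta)\,du .
\]
The $\binom\ell2$ products in $\Pi_x$ are orthogonal and have norm $\frac14$. Hence
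\begin{equation}\label{eq:static-n}
\|n\Pi_x\|_{L^2}\le\frac n{2\ell}\le\frac1\eps,\qquad\|Q^{n,\eps}_\varphi\|_{L^2}\le\frac{\|\varphi'\|}\eps .
\end{equation}

\begin{theorem}[Second order Boltzmann-Gibbs principle]\label{theo:BG}
For $\varphi\in\SD$, $\eps\le\frac14$, $n\ge2/\eps$ and $0\le s<t\le T$,
\[
\bb E\bigg[\sup_{t'\in[s,t]}\bigg(\int_s^{t'}\big(Q^n_\varphi-Q^{n,\eps}_\varphi\big)(\eta^n_r)\,dr\bigg)^2\bigg]\le24\,(t-s)\,\eps\,\|\varphi'\|^2 .
\]
\end{theorem}

The proof is given in Section \ref{sec:BG}.

\subsection{Tightness}
We call a sequence of processes \emph{$\mc C$-tight} if it is tight and its limit points have continuous paths.

\begin{lemma}\label{lem:tight}
For $k>\frac52$, the sequence $\{\mc Y^n\}$ is $\mc C$-tight in $\mc D([0,T],\HD)$.
\end{lemma}

\begin{proof}
By \eqref{eq:mart},
\begin{equation}\label{eq:split}
\mc Y^n_t(e_m)=\mc Y^n_0(e_m)+\mc M^n_t(e_m)+\int_0^tV^{n,\eps}_s\,ds+R^{n,\eps}_t ,
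\end{equation}
where
\[
V^{n,\eps}_s=\big(1+\tfrac{a_n}2\big)\mc Y^n_s(\Delta_ne_m)+E_nQ^{n,\eps}_{e_m}(\eta^n_s)
\]
and $R^{n,\eps}_t$ is the time integral of $E_n(Q^n_{e_m}-Q^{n,\eps}_{e_m})$. By independence under $\nu$, \eqref{eq:static-n} and Theorem \ref{theo:BG},
\[
\|V^{n,\eps}_s\|_{L^2}\le C\Big(m^2+\frac m\eps\Big),\qquad\bb E\Big[\sup_{t\le T}(R^{n,\eps}_t)^2\Big]\le C\eps m^2 .
\]

Fix $m$. The martingales in \eqref{eq:split} are $\mc C$-tight, by Aldous' criterion and \eqref{eq:bracket}, because their jumps vanish. For fixed $\eps$ the integrals are $\mc C$-tight, since their increments over intervals of length $\delta$ are at most $(\delta\int_0^T(V^{n,\eps}_s)^2ds)^{1/2}$. The last term is small with $\eps$, uniformly in $n\ge2/\eps$. So each coordinate $\{\mc Y^n(e_m)\}_n$ is $\mc C$-tight.

Now take $\eps=\frac14$. With Doob's inequality, \eqref{eq:split} gives $\bb E[\sup_{t\le T}\mc Y^n_t(e_m)^2]\le Cm^4$ for all $m\ge1$ and $n\ge8$. Since $\sum_mm^{4-2k}<\infty$, the modes $m>N$ contribute to $\mc Y^n$ a term which tends to zero in $\HD$ as $N\to\infty$, in mean square and uniformly in $t$ and $n$. The lemma follows.
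\end{proof}

\subsection{Characterization of limit points}

\begin{proposition}\label{prop:limit}
Every limit point $\mc Y$ of $\{\mc Y^n\}$ is a stationary energy solution with parameters $(1,\frac12,\bar E)$.
\end{proposition}

\begin{proof}
By Skorokhod's representation theorem we may assume that, along a subsequence, $\mc Y^n\to\mc Y$ almost surely in $\HD$, uniformly in time. The field $\mc Y^n$ determines $\eta^n$, so all the processes above are defined on the new probability space. Item (1) of Definition \ref{def:energy} follows from the central limit theorem.

\emph{Step 1: linear functionals.} For $g:\Lambda_n\to\bb R$, let $\tilde g(u)=g(\lfloor nu\rfloor)\mathbf 1_{[1/n,1)}(u)$. Khintchine's inequality gives $\|\mc Y^n_t(g)\|_{L^p}\le C_p\|\tilde g\|$. We claim that
\begin{equation}\label{eq:lin}
\tilde g_n\to g\ \text{ in }L^2([0,1])\quad\Longrightarrow\quad\|\mc Y^n_t(g_n)-\mc Y_t(g)\|_{L^4}\to0 .
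\end{equation}
If $g\in\SD$ and $g_n=g(\cdot/n)$, this follows from almost sure convergence and the bound in $L^8$. In general we approximate $g$ in $L^2([0,1])$ by elements of $\SD$, and control the two errors by Khintchine's inequality and by item (1).

\emph{Step 2: the non-linear term.} Let $\eps\le\frac14$. Since $\bar\eta(y)^2=\frac14$,
\[
n\Pi_x(\eta^n_t)=\frac\ell{\ell-1}\,\mc Y^n_t\Big(\frac n\ell\mathbf 1_{B_x}\Big)^2-\frac n{4(\ell-1)} .
\]
Take $x=\lfloor nu\rfloor$ with $u\in(0,1)$ and $u\ne1-2\eps$. By \eqref{eq:lin}, the right hand side converges in $L^2$ to $\mc Y_t(\iota_\eps(u))^2-\frac1{4\eps}$. The constant disappears upon integration against $\varphi'$. By \eqref{eq:static-n} and dominated convergence,
\[
\int_0^T\big\|Q^{n,\eps}_\varphi(\eta^n_t)-Q^\eps_\varphi(\mc Y_t)\big\|_{L^2}\,dt\to0 .
\]
Theorem \ref{theo:BG} therefore gives
\begin{equation}\label{eq:An}
\limsup_{n\to\infty}\Big\|\sup_{t'\in[s,t]}\big|\mc A^n_{t'}(\varphi)-\mc A^n_s(\varphi)-\mc A^\eps_{s,t'}(\varphi)\big|\Big\|_{L^2}\le\sqrt{24(t-s)\eps}\;\|\varphi'\| .
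\end{equation}
By the triangle inequality, item (2) holds for $\delta<\eps\le\frac14$. It extends to all $\eps<1$ by comparison with $\mc A^{1/4}$, because $\|\mc A^\eps_{s,t}(\varphi)\|_{L^2}\le C(t-s)\|\varphi'\|$ for $\eps\ge\frac14$.

Moreover, \eqref{eq:An} shows that $\mc A^\eps_{0,\cdot}(\varphi)$ is Cauchy as $\eps\to0$ for the norm $\|\sup_t|\cdot|\|_{L^2}$. Hence $\mc A(\varphi)$ has continuous paths, and by \eqref{eq:An} again $\mc A^n(\varphi)\to\mc A(\varphi)$ in this norm.

\emph{Step 3: the martingales.} By the first two steps, each term of \eqref{eq:mart} converges in $L^2$. So $\mc M^n_t(\varphi)\to\mc M_t(\varphi)$ in $L^2$, and $\mc M(\varphi)$ is continuous. Let $G$ be a bounded continuous function of finitely many values of the field up to time $s$. We can pass to the limit in
\[
\bb E\big[G(\mc Y^n)\,(N^n_t-N^n_s)\big]=0,
\]
both for $N^n=\mc M^n(\varphi)$ and for $N^n=\mc M^n(\varphi)^2-\langle\mc M^n(\varphi)\rangle$. Since the bracket converges to $\frac t2\|\varphi'\|^2$, this gives item (3). The same passage to the limit for the reversed process gives item (4).
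\end{proof}

Lemma \ref{lem:tight}, Proposition \ref{prop:limit} and Remark \ref{rem:scaling} prove the existence part of Theorem \ref{theo:energy}. Together with the uniqueness part, proved in Section \ref{sec:uniq}, they also prove Theorem \ref{theo:conv}.

\section{Proof of the second order Boltzmann-Gibbs principle}\label{sec:BG}

The Kipnis-Varadhan inequality \cite[Lemma 2.4]{KLO} holds for stationary Markov processes, reversible or not. It states that, for any $V:\Omega_n\to\bb R$ of mean zero and any $\tau>0$,
\begin{equation}\label{eq:KV}
\bb E\bigg[\sup_{t\le\tau}\bigg(\int_0^tV(\eta^n_r)\,dr\bigg)^2\bigg]\le24\,\tau\,\sup_f\bigg\{2\int Vf\,d\nu-n^2\mf D_n(f)\bigg\}.
\end{equation}
To evaluate the supremum we use the following discrete trace inequality.

\begin{lemma}\label{lem:dtrace}
For every $f:\Omega_n\to\bb R$,
\[
\sum_{x=1}^{n-2}\bigg(\int\big(\bar\eta(x)\bar\eta(x+1)-\Pi_x\big)f\,d\nu\bigg)^2\le\ell\,\mf D_n(f).
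\]
\end{lemma}

\begin{proof}
For $y\ne z$ in $\Lambda_n$, let $g(y,z)=g(z,y)=\int f\,\bar\eta(y)\bar\eta(z)\,d\nu$. If $1\le z\le n-2$ and $y\notin\{z,z+1\}$, the change of variables $\eta\mapsto\eta^z$ gives
\[
g(y,z+1)-g(y,z)=\int\big(f(\eta^z)-f(\eta)\big)\,\bar\eta(y)\bar\eta(z)\,d\nu .
\]
Let $h(y)$ be the sum of the squares of these differences over all such $z$. For fixed $z$, the functions $4\bar\eta(y)\bar\eta(z)$ are orthonormal as $y$ varies. Bessel's inequality and \eqref{eq:dir} therefore yield
\begin{equation}\label{eq:bessel}
\sum_{y\in\Lambda_n}h(y)\le\frac1{16}\sum_{z=1}^{n-2}\int\big(f(\eta^z)-f(\eta)\big)^2d\nu\le\frac18\,\mf D_n(f).
\end{equation}
Suppose that one argument of $g$ is kept at $y$ while the other moves by at most $\ell$ steps without meeting it. By the Cauchy-Schwarz inequality, $g$ then changes by at most $\sqrt{\ell\,h(y)}$.

Fix $1\le i<j\le\ell$. According to whether $B_x$ lies to the right or to the left of $x$, we go from $(x,x+1)$ to a pair of $B_x$ by two such moves:
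\begin{align*}
&(x,x+1)\to(x,x+j)\to(x+i,x+j),\\
&(x,x+1)\to(x-j,x+1)\to(x-j,x-i).
\end{align*}
The square of the total change of $g$ is at most $2\ell\,(h(x)+h(x+j))$ in the first case, and at most $2\ell\,(h(x+1)+h(x-j))$ in the second. Summing over $x$, we obtain at most $8\ell\sum_yh(y)$, which is bounded by $\ell\,\mf D_n(f)$ thanks to \eqref{eq:bessel}. It remains to average over $(i,j)$ and apply Jensen's inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:BG}]
Let $V=Q^n_\varphi-Q^{n,\eps}_\varphi$. By the Cauchy-Schwarz inequality, Lemma \ref{lem:dtrace} and $\ell\le\eps n$,
\[
\bigg(\int Vf\,d\nu\bigg)^2\le n\|\varphi'\|^2\,\ell\,\mf D_n(f)\le\eps\|\varphi'\|^2\;n^2\mf D_n(f).
\]
So the supremum in \eqref{eq:KV} is at most $\eps\|\varphi'\|^2$, and we conclude by stationarity.
\end{proof}

\section{Uniqueness of energy solutions}\label{sec:uniq}

By Remark \ref{rem:scaling} we may assume that $A=1$ and $D=2$. Then each $\mc Y_t$ has the law $\mu$ of the standard white noise. Throughout this section $\eps\le\frac14$.

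\subsection{Preliminaries}\label{ssec:prel}
We denote by $W_d(f)$ the Wiener-It\^o integral of order $d$ of the kernel $f$, which depends only on the symmetrization of $f$. We use the following facts, see \cite[Section 1.1]{Nua}. The ranges of the maps $W_d$, $d\ge0$, form an orthogonal decomposition of $L^2(\mu)$, and $\|W_d(f)\|_{L^2}^2=d!\|f\|^2$ for symmetric $f$. The Hermite polynomials of $\mc Y(\varphi)$ have the generating function
\begin{equation}\label{eq:gen}
F^z_\varphi(\mc Y):=\exp\Big(z\mc Y(\varphi)-\frac{z^2}2\|\varphi\|^2\Big)=\sum_{d\ge0}\frac{z^d}{d!}\,W_d(\varphi^{\otimes d}).
\end{equation}
Finally, $W_2(h\otimes h)=\mc Y(h)^2-\|h\|^2$, and the product formula reads
\begin{multline}\label{eq:prod}
W_j(\varphi^{\otimes j})\,W_2(h\otimes h)=W_{j+2}(h\otimes h\otimes\varphi^{\otimes j})+2j\langle\varphi,h\rangle\,W_j(h\otimes\varphi^{\otimes(j-1)})\\
+j(j-1)\langle\varphi,h\rangle^2\,W_{j-2}(\varphi^{\otimes(j-2)}).
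\end{multline}

Since $\|\iota_\eps(u)\|^2=1/\eps$ and $\int_0^1\varphi'=0$, we have
\begin{equation}\label{eq:QW}
Q^\eps_\varphi=-\int_0^1\varphi'(u)\,W_2\big(\iota_\eps(u)\otimes\iota_\eps(u)\big)\,du .
\end{equation}
The scalar product $\langle\iota_\eps(u),\iota_\eps(v)\rangle$ is at most $1/\eps$, and it vanishes for $|u-v|>2\eps$. Hence
\begin{equation}\label{eq:static}
\|Q^\eps_\varphi\|_{L^2}^2=2\iint\varphi'(u)\varphi'(v)\,\langle\iota_\eps(u),\iota_\eps(v)\rangle^2\,du\,dv\le\frac8\eps\,\|\varphi'\|^2 .
\end{equation}

Let $\mc P_d$ be the space of symmetric finite linear combinations of the functions $e_{m_1}\otimes\dots\otimes e_{m_d}$. By polarization it is spanned by the powers $\varphi^{\otimes d}$, $\varphi\in\mc P_1$. Let $\mc V_d$ be its completion for the norm $\|\nabla f\|$, that is, the symmetric part of $H^1_0((0,1)^d)$. By symmetry, $\|\partial_if\|^2=\|\nabla f\|^2/d$ for each $i$.

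We write $P_m$ for the orthogonal projection on the products with $m_1,\dots,m_d\le m$. These products are eigenfunctions of the Dirichlet Laplacian. So a symmetric $g\in L^2([0,1]^d)$ belongs to $\mc V_d$ if and only if $\sup_m\|\nabla P_mg\|<\infty$, and in that case $P_mg\to g$ in $\mc V_d$.

For $d\ge1$, $g\in\mc P_{d+1}$, $u\in[0,1]$ and $\mathbf v\in[0,1]^{d-1}$, define
\[
\Tr g(u,\mathbf v)=g(u,u,\mathbf v),\qquad\Tr^\eps g(u,\mathbf v)=\big\langle g(\cdot,\cdot,\mathbf v),\,\iota_\eps(u)\otimes\iota_\eps(u)\big\rangle .
\]

\begin{lemma}[Trace inequality]\label{lem:trace}
The maps $\Tr$ and $\Tr^\eps$ extend to $\mc V_{d+1}$. For $g\in\mc V_{d+1}$,
\[
\|\Tr g\|\le\|\partial_1g\|,\qquad\|\Tr^\eps g\|\le\sqrt2\,\|\partial_1g\|,\qquad\lim_{\eps\to0}\|\Tr^\eps g-\Tr g\|=0 .
\]
\end{lemma}

\begin{proof}
Let $g\in\mc P_{d+1}$. Since $g(0,y,\mathbf v)=0$, for all $y'\in[0,1]$ we have
\[
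g(y',y,\mathbf v)^2\le\int_0^1\partial_1g(w,y,\mathbf v)^2\,dw .
\]
Taking $y'=y$ and integrating gives the first bound. For the second one, we apply Jensen's inequality, then the same estimate, and use $\int_0^1\iota_\eps(u)(y)\,du\le2$. The convergence is clear for $g\in\mc P_{d+1}$. All three statements extend by density.
\end{proof}

For $f\in\mc V_d$ and $g\in\mc V_{d+1}$ we can thus define
\begin{equation}\label{eq:b}
b_d(f,g)=\langle\partial_1f,\Tr g\rangle,\qquad\text{and we have}\qquad|b_d(f,g)|\le\|\partial_1f\|\,\|\partial_1g\| .
\end{equation}

\subsection{It\^o formula and It\^o trick}
Let $\mc Y$ be an energy solution. Consider a cylinder function $F(\mc Y)=f(\mc Y(\varphi_1),\dots,\mc Y(\varphi_p))$ with $\varphi_i\in\SD$, and write $\partial_iF$ for $\partial_if$ evaluated at the same point. We set
\begin{gather*}
L_0F=\sum_i\mc Y(\varphi_i'')\,\partial_iF+\sum_{i,j}\langle\varphi_i',\varphi_j'\rangle\,\partial_i\partial_jF,\qquad G^\eps F=\sum_iQ^\eps_{\varphi_i}\,\partial_iF,\\
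M^F_{s,t}=\sum_i\int_s^t\partial_iF(\mc Y_r)\,d\mc M_r(\varphi_i).
\end{gather*}
A direct computation shows that $L_0F^z_\varphi$ is the derivative of $F^z_{\varphi+\theta\varphi''}$ at $\theta=0$. Comparing powers of $z$ in \eqref{eq:gen}, we get
\begin{equation}\label{eq:L0}
L_0W_d(f)=W_d(\Delta f),\qquad f\in\mc P_d .
\end{equation}

\begin{lemma}[It\^o formula]\label{lem:ito}
Assume that $f:\bb R^p\to\bb C$ and its derivatives up to order three are continuous and bounded. Then, for $0\le s<t\le T$,
\[
F(\mc Y_t)-F(\mc Y_s)-\int_s^tL_0F(\mc Y_r)\,dr-M^F_{s,t}=\lim_{\eps\to0}\bar E\int_s^tG^\eps F(\mc Y_r)\,dr\qquad\text{in }L^1 .
\]
\end{lemma}

\begin{proof}
Let $Z^\eps_{s,t}$ be the left hand side minus $\bar E\int_s^tG^\eps F(\mc Y_r)\,dr$. Let $X_r=(\mc Y_r(\varphi_i))_{i\le p}$. For $r\ge s$, consider the continuous semimartingale $X^\eps_r$ with coordinates
\[
\mc Y_s(\varphi_i)+\int_s^r\big(\mc Y_\tau(\varphi_i'')+\bar E\,Q^\eps_{\varphi_i}(\mc Y_\tau)\big)\,d\tau+\mc M_r(\varphi_i)-\mc M_s(\varphi_i).
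\]
Items (2) and (3) of Definition \ref{def:energy} give
\begin{equation}\label{eq:close}
\|X^\eps_r-X_r\|_{L^2}\le C\sqrt{\eps(r-s)} .
\end{equation}
Apply the classical It\^o formula to $f(X^\eps_t)$, and then replace $X^\eps$ by $X$ in the arguments of $f$ and of its derivatives. All these functions are Lipschitz. By \eqref{eq:close}, the Cauchy-Schwarz inequality and It\^o's isometry, the terms which do not contain $Q^\eps$ change by $O(\sqrt\eps)$ in $L^1$. By \eqref{eq:static}, the term which contains $Q^\eps$ changes in $L^1$ by at most
\[
C\sum_i\int_s^t\|X^\eps_r-X_r\|_{L^2}\,\|Q^\eps_{\varphi_i}\|_{L^2}\,dr\le C(t-s)^{3/2}.
\]
Thus $\limsup_{\eps\to0}\|Z^\eps_{s,t}\|_{L^1}\le C(t-s)^{3/2}$, with $C$ independent of $s$ and $t$.

Now $Z^\eps_{s,t}$ is an additive function of the interval $[s,t]$. Cutting the interval into $N$ equal pieces improves the bound to $CN^{-1/2}(t-s)^{3/2}$, and we let $N\to\infty$.
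\end{proof}

\begin{lemma}[It\^o trick]\label{lem:trick}
Let $m,N\ge1$. For $1\le d\le N$, let $f_d:[0,T]\to P_m\mc P_d$ be continuous. Then
\[
\bb E\bigg[\bigg(\sum_{d=1}^N\int_0^TW_d\big(\Delta f_d(t)\big)(\mc Y_t)\,dt\bigg)^2\bigg]\le2\sum_{d=1}^Nd!\int_0^T\|\nabla f_d(t)\|^2\,dt .
\]
\end{lemma}

\begin{proof}
The reversed process satisfies items (1)--(3) with $-\bar E$, so Lemma \ref{lem:ito} applies to it. Denote its stochastic integrals by $\widehat M^F$. When we add the two formulas, the boundary values and the non-linear terms cancel, and we are left with
\begin{equation}\label{eq:fb}
-2\int_s^tL_0F(\mc Y_r)\,dr=M^F_{s,t}+\widehat M^F_{T-t,T-s}.
\end{equation}
This identity extends to polynomials $f$. Indeed, multiply $f$ by a smooth cutoff at radius $K$ and let $K\to\infty$. Each term converges in $L^2$, because $\mc Y_r$ is Gaussian.

Take $F=\sum_dW_d(f_d)$, with $f_d\in\mc P_d$ constant in time. By Gaussian integration by parts and \eqref{eq:L0}, each of the two martingale increments in \eqref{eq:fb} has variance
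\begin{align*}
2(t-s)\sum_{i,j}\langle\varphi_i',\varphi_j'\rangle\int\partial_iF\,\partial_jF\,d\mu&=2(t-s)\int F\,(-L_0F)\,d\mu\\
&=2(t-s)\sum_dd!\,\|\nabla f_d\|^2 .
\end{align*}
If the $f_d$ are step functions of time, we sum \eqref{eq:fb} over the steps. The forward increments are orthogonal to each other, and so are the backward ones. The triangle inequality then gives the claim. The general case follows by uniform approximation in the finite dimensional spaces $P_m\mc P_d$.
\end{proof}

\subsection{The hierarchy of correlation functions}
Fix $s\in[0,T)$ and a real $\mc F_s$-measurable random variable $\Phi$ with $|\Phi|\le1$. For $t\in[0,T]$, define symmetric functions $\Gamma_d(t)\in L^2([0,1]^d)$ by the chaos expansion
\[
\bb E[\Phi\,|\,\mc Y_t]=\sum_{d\ge0}\frac1{d!}\,W_d\big(\Gamma_d(t)\big)(\mc Y_t).
\]
Equivalently, $\langle\Gamma_d(t),f\rangle=\bb E[\Phi\,W_d(f)(\mc Y_t)]$ for all $f$. We have $\Gamma_0=\bb E[\Phi]$ and $\|\Gamma_d(t)\|^2\le d!$. The map $t\mapsto P_m\Gamma_d(t)$ is continuous, since $\mc Y$ has continuous paths and Gaussian marginals.

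\begin{proposition}\label{prop:hier}
For $d\ge1$ we have $\Gamma_d\in L^2([0,T],\mc V_d)$, and
\begin{equation}\label{eq:diss}
\sum_{d\ge1}\frac1{d!}\int_0^T\|\nabla\Gamma_d(t)\|^2\,dt\le2 .
\end{equation}
Moreover, for $d\ge1$, $f\in\mc P_d$ and $t\in[s,T]$,
\begin{multline}\label{eq:hier}
\langle\Gamma_d(t)-\Gamma_d(s),f\rangle=\int_s^t\Big\{-\langle\nabla\Gamma_d(r),\nabla f\rangle-\bar E\,d\;b_d\big(f,\Gamma_{d+1}(r)\big)\\
+\bar E\,d(d-1)\,b_{d-1}\big(\Gamma_{d-1}(r),f\big)\Big\}\,dr,
\end{multline}
where the last term is absent for $d=1$.
\end{proposition}

\begin{proof}
Take $f_d=P_m\Gamma_d/d!$ in Lemma \ref{lem:trick}, and let
\[
\Theta=\sum_{d=1}^N\frac1{d!}\int_0^T\|\nabla P_m\Gamma_d(t)\|^2\,dt=-\bb E\bigg[\Phi\sum_{d=1}^N\int_0^TW_d\big(\Delta f_d(t)\big)(\mc Y_t)\,dt\bigg].
\]
The lemma gives $\Theta^2\le2\Theta$. Letting $m,N\to\infty$ proves \eqref{eq:diss}.

By linearity it suffices to prove \eqref{eq:hier} for $f=\varphi^{\otimes d}$ with $\varphi\in\mc P_1$. For imaginary $z$, the function $F^z_\varphi$ satisfies the assumption of Lemma \ref{lem:ito}, and $G^\eps F^z_\varphi=zF^z_\varphi\,Q^\eps_\varphi$. Multiply the It\^o formula by $\Phi$ and take expectations. The martingale term vanishes because $\Phi$ is $\mc F_s$-measurable. Using \eqref{eq:gen} and \eqref{eq:L0}, we obtain
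\begin{equation}\label{eq:series}
\sum_{d\ge1}\frac{z^d}{d!}\,\alpha_d=\lim_{\eps\to0}\,\bar E\sum_{d\ge1}\frac{z^d}{d!}\int_s^t\beta^\eps_d(r)\,dr,
\end{equation}
where
\begin{align*}
\alpha_d&=\big\langle\Gamma_d(t)-\Gamma_d(s),\varphi^{\otimes d}\big\rangle+\int_s^t\big\langle\nabla\Gamma_d(r),\nabla(\varphi^{\otimes d})\big\rangle\,dr,\\
\beta^\eps_d(r)&=d\;\bb E\big[\Phi\,W_{d-1}(\varphi^{\otimes(d-1)})(\mc Y_r)\,Q^\eps_\varphi(\mc Y_r)\big].
\end{align*}
By \eqref{eq:QW} and \eqref{eq:prod},
\begin{align*}
\beta^\eps_d={}&-d\,\big\langle\Tr^\eps\Gamma_{d+1},\varphi'\otimes\varphi^{\otimes(d-1)}\big\rangle-2d(d-1)\big\langle\Gamma_{d-1},\psi_\eps\otimes\varphi^{\otimes(d-2)}\big\rangle\\
&-d(d-1)(d-2)\,c_\eps\,\big\langle\Gamma_{d-3},\varphi^{\otimes(d-3)}\big\rangle,
\end{align*}
with
\[
\psi_\eps=\int_0^1\varphi'(u)\,\langle\varphi,\iota_\eps(u)\rangle\,\iota_\eps(u)\,du,\qquad c_\eps=\int_0^1\varphi'(u)\,\langle\varphi,\iota_\eps(u)\rangle^2\,du .
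\]
The functions $\psi_\eps$ are uniformly bounded and converge weakly to $\varphi\varphi'=\frac12(\varphi^2)'$. Also $c_\eps\to\int_0^1\varphi'\varphi^2=0$. We use Lemma \ref{lem:trace} in the first term of $\beta_d^\eps$, and we integrate by parts in the limit of the second one. This gives, for almost every $r$,
\[
\lim_{\eps\to0}\beta^\eps_d=-d\;b_d(\varphi^{\otimes d},\Gamma_{d+1})+d(d-1)\,b_{d-1}(\Gamma_{d-1},\varphi^{\otimes d}).
\]

By Lemma \ref{lem:trace} and the bound $\|\Gamma_j\|^2\le j!$,
\[
|\beta^\eps_d(r)|\le C^d\big(\sqrt{d!}+\|\partial_1\Gamma_{d+1}(r)\|\big),
\]
with $C$ independent of $d$, $r$ and $\eps$. By \eqref{eq:diss}, the time integral of this bound is at most $C^d\sqrt{d!}$ for a larger $C$, and so is $|\alpha_d|$. We may therefore take the limit in \eqref{eq:series} under the sum and the integral. The result is an identity between two entire functions of $z$, valid on the imaginary axis. Equating their coefficients gives \eqref{eq:hier}.
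\end{proof}

\begin{lemma}\label{lem:uniq}
For $d\ge1$, let $w_d:[s,T]\to L^2([0,1]^d)$ take symmetric values and belong to $L^2([s,T],\mc V_d)$. Assume that the $w_d$ solve \eqref{eq:hier}, that $w_d(s)=0$, and that
\[
\sum_{d\ge1}\int_s^T\mc E_d(r)\,dr<\infty,\qquad\text{where }\ \mc E_d=\frac{\|\nabla w_d\|^2}{d!}.
\]
Then $w_d(t)=0$ for all $d\ge1$ and $t\in[s,T]$.
\end{lemma}

\begin{proof}
By \eqref{eq:hier}, the finite dimensional function $P_mw_d$ is absolutely continuous. The derivative of $\frac12\|P_mw_d\|^2$ is the integrand of \eqref{eq:hier} evaluated at $f=P_mw_d(r)$. We integrate in time and let $m\to\infty$, which is allowed by \eqref{eq:b}. After division by $d!$ we find
\[
\frac{\|w_d(t)\|^2}{2\,d!}+\int_s^t\mc E_d\,dr=\bar E\int_s^t(J_{d-1}-J_d)\,dr,
\]
where $J_0=0$ and $J_d=b_d(w_d,w_{d+1})/(d-1)!$ for $d\ge1$. Since $\|\partial_1w_d\|^2=(d-1)!\,\mc E_d$, the bound \eqref{eq:b} gives
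\[
|J_d|\le\sqrt{d\,\mc E_d\,\mc E_{d+1}}\le\tfrac12\sqrt d\,(\mc E_d+\mc E_{d+1}).
\]
When we sum over $d\le N$ the right hand side of the identity telescopes, so that
\[
\sum_{d=1}^N\frac{\|w_d(t)\|^2}{d!}\le|\bar E|\,\sqrt N\int_s^T(\mc E_N+\mc E_{N+1})\,dr .
\]
The integrals on the right are summable in $N$, while $N^{-1/2}$ is not. Hence the right hand side tends to zero along a subsequence. The left hand side is non-decreasing in $N$, so it vanishes for every $N$.
\end{proof}

\subsection{End of the proof of Theorem \ref{theo:energy}}
Let $\mc Y$ and $\widetilde{\mc Y}$ be two energy solutions, and let $0\le t_1<t_2<\dots$ be times in $[0,T]$. We show by induction on $j$ that $(\mc Y_{t_1},\dots,\mc Y_{t_j})$ and $(\widetilde{\mc Y}_{t_1},\dots,\widetilde{\mc Y}_{t_j})$ have the same law. For $j=1$ both laws are $\mu$.

Assume that the claim holds for $j$. Let $H$ be a measurable function with $|H|\le1$, and take
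\[
s=t_j,\qquad\Phi=H(\mc Y_{t_1},\dots,\mc Y_{t_j}),\qquad\widetilde\Phi=H(\widetilde{\mc Y}_{t_1},\dots,\widetilde{\mc Y}_{t_j}).
\]
By the induction hypothesis, the corresponding correlation functions satisfy $\Gamma_d(s)=\widetilde\Gamma_d(s)$ for all $d\ge0$. The level $d=0$ is constant in time. For $d\ge1$, Proposition \ref{prop:hier} shows that Lemma \ref{lem:uniq} applies to $w_d=\Gamma_d-\widetilde\Gamma_d$. Hence $\Gamma_d(t_{j+1})=\widetilde\Gamma_d(t_{j+1})$ for all $d\ge0$. This means that
\[
\bb E\big[\Phi\,F(\mc Y_{t_{j+1}})\big]=\bb E\big[\widetilde\Phi\,F(\widetilde{\mc Y}_{t_{j+1}})\big]\qquad\text{for every }F\in L^2(\mu),
\]
which is the claim for $j+1$. The two processes therefore have the same law. This completes the proof of Theorem \ref{theo:energy}, and with it the proof of Theorem \ref{theo:conv}. \qed

\end{document}
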